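\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\E{\mathbb E}
\def\osc{\mathop{\rm osc}}
\def\stm#1{\medskip\noindent{\bf #1.}\ }
\def\pf{\medskip\noindent{\it Proof.}\ }
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf EXACT SCALING FUNCTION AND BAND COLLAPSE IN THE\\
RUBINSTEIN-DUKE MODEL FOR GEL-ELECTROPHORESIS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent
A Rubinstein-Duke chain of $N$ reptons is prepared in equilibrium and exposed
to a field $E=u/N$. We prove that on the time scale $N^{5/2}$ its conformation
converges, as $N\to\infty$, to the solution of an explicit stochastic delay
equation. The long-time velocity of this limit gives the scaling function in
the law $N^2v\to J(NE)$, which Barkema, Marko and Widom inferred from
simulations. We show that $J(u)\sim u/3$ for small $u$ and that $J(u)$ grows
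like $u^2$ for large $u$, which is band collapse. The amplitude is expressed
exactly through fractional Brownian motion of index $1/4$.}

\section{Introduction}

Several one-dimensional lattice gases describe experiments quantitatively. The
first example in Sch\"utz's review \cite{Sch} is the Rubinstein-Duke model
\cite{Rub,Duke} for DNA moving through a gel. The exact information quoted
there for a uniformly charged chain concerns zero field or linear response. It
consists of integrability at $E=0$ with fixed ends, and of the law $v=DNE$
with $D\sim1/(3N^2)$, in which $E\to0$ is taken before $N\to\infty$. The
agreement with experiment \cite{BCM} concerns the whole nonlinear regime in
which $NE$ is of order one or larger, and it rests on simulations.

Here we determine the limit of the model for every fixed value of $NE$,
starting from equilibrium. Integrability is not used. The main step is to
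remove the charges from the chain ends while keeping all probability currents
unchanged. This produces a process with the same distribution at each time, in
which the orientation of new tube segments can be computed from Bayes' formula.

We first describe the model, earlier work and the result (Sec.~2). We then
treat the motion along the tube (Sec.~3), the removal of the end charges
(Sec.~4), the orientation of new segments (Sec.~5) and the velocity of the
limiting process (Sec.~6).

\section{Gel-Electrophoresis in the Scaling Regime}

Let $x_1,\dots,x_N\in\mathbb Z$ be the positions of the reptons in field
direction, with $y_i=x_{i+1}-x_i\in\{0,\pm1\}$. The values $\pm1$ are the two
particle species of \cite{Sch}. An interior repton can move if exactly one of
its two links is zero, and the move exchanges the two links. An end repton can
change its link from $0$ to $\pm1$ or back. A move which changes $x_i$ by
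$\delta x=\pm1$ has rate
\be\label{rate}
r=\alpha_i\,e^{E\delta x/2}.
\ee
Here $\alpha_i=1$ in the interior, and $\alpha_1=\alpha_N=\alpha>0$ is the
mobility of the ends.

The asymptotics $N^2D\to1/3$ was obtained in \cite{WVD,LK} and proved by
Pr\"ahofer and Spohn \cite{PS}. Barkema, Marko and Widom \cite{BMW} proposed
that $N^2v\to J(u)$ at fixed $u=NE$, and fitted their data by
$J(u)\approx u[(1/3)^2+(2u/5)^2]^{1/2}$. Quadratic growth of $J$ means that $v$
does not depend on $N$, so that the bands of different fragments collapse.
Duke, Semenov and Viovy \cite{DSV,SDV} explained this growth by an approximate
theory in which the field orients the tube during the fluctuations of the
leading end. Widom and Al-Lehyani \cite{WA} computed the velocity in a frozen
tube, which leaves the distribution of tubes undetermined. To our knowledge
there has been no proof of a scaling limit for $u>0$, and no exact formula for
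$J$.

We need two ingredients. The first is the motion of the end of a Rouse chain,
\be
R(t)=B_0(t)+\sqrt2\sum_{n\ge1}\int_{-\infty}^te^{-\pi^2n^2(t-r)}\,dB_n(r),
\ee
where the $B_n$ are independent standard Brownian motions, together with its
mean excursion against a drift $c>0$,
\be
m(c)=\E\sup_{t\ge0}\,[R(t)-R(0)-ct].
\ee
The second is a delay equation. Put $a=u/\sqrt6$ and $b(S)=2a\,m(aS)$. On
$[-1,0]$ let $H$ be a Brownian motion with $H(-1)=0$, conditioned on $H(0)>0$.
For $\xi>0$ let
\be\label{sde}
dH(\xi)=b(S(\xi))\,d\xi+dB(\xi),\qquad S(\xi)=H(\xi)-H(\xi-1),
\ee
with an independent Brownian motion $B$. Define $X(t)$ by $X(0)=0$ and
$\dot X=aS(X)$. The function $H$ is the track of the polymer, $X$ is the
position of its head on the track, and $S$ is its end-to-end distance.

\stm{Theorem}{\it Fix $u,\alpha>0$ and put $E=u/N$. Start the chain from the
uniform distribution of the links, labelled so that $x_N(0)\ge x_1(0)=0$.

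(a) Equation (\ref{sde}) has a unique solution, and $S$ never vanishes. The
averages $\langle S^{\pm1}\rangle=\lim_{\xi\to\infty}\xi^{-1}\int_0^\xi S^{\pm1}$
exist almost surely and are finite positive constants.

(b) For every $t>0$, in distribution with respect to the uniform norm in
$z\in(0,1]$,
\be
(2N/3)^{-1/2}\,x_{\lceil zN\rceil}(tN^{5/2})\ \longrightarrow\ H(X(t)-1+z).
\ee

(c) Let $v_N(t)$ be the displacement of the centre of mass up to time
$tN^{5/2}$, divided by that time. As $N\to\infty$ and then $t\to\infty$,
$N^2v_N(t)$ converges in probability to
\be\label{J}
J(u)=\frac u3\,\frac{\langle S\rangle}{\langle S^{-1}\rangle}.
\ee

(d) One has $J(u)\ge u/3$ for all $u$, and $J(u)=u/3+O(u^2)$ as $u\to0$. As
$u\to\infty$,
\be\label{collapse}
J(u)\sim\frac{4\,{\cal M}^{3/2}}{3\sqrt{3\pi}}\;u^2,\qquad
{\cal M}=\E\sup_{t\ge0}\,[B_{1/4}(t)-t],
\ee
where $B_{1/4}$ is fractional Brownian motion with variance $t^{1/2}$.}

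\medskip
None of these limits depends on $\alpha$. Bounds on the finite constant
${\cal M}$ are given in \cite{BDM}. The ratio in (\ref{J}) is the average of
$S^2$ over the time $t$, so the limit also satisfies the relation between
velocity and end-to-end distance conjectured in \cite{WA}.

In (c) the chain renews its tube arbitrarily many times and travels an
arbitrarily large multiple of its size. We do not prove that the two limits can
be exchanged, which would give the same formula for the stationary current of
the finite chain.

\section{Motion along the Tube}

Define curvilinear positions by $s_{i+1}-s_i=\eta_i:=y_i^2$, such that a move of
repton $i$ changes only $s_i$, by $\delta s=\pm1$. Then $x_i=h(s_i)$, where the
{\it tube} $h$ is a piecewise linear function on $[s_1,s_N]$. We call its unit
intervals {\it segments} and their slopes $\pm1$ {\it signs}. Interior moves
leave the tube unchanged. End moves create or erase a segment.

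Put $\phi_i=s_i-2i/3$, $\mu_1=\mu_N=1/(3\alpha)$, and $\mu_i=1$ otherwise.
Define $\Delta$ by $\mu_i(\Delta f)_i=\sum_j(f_j-f_i)$, where $j$ runs over the
neighbours of $i$ in $\{1,\dots,N\}$. The rules give
\be\label{lap}
\sum_{\text{moves of }i}\alpha_i\,\delta s=(\Delta\phi)_i .
\ee

We use the scales
\[
\epsilon=10^{-4},\quad k=\lfloor N^{1/2+3\epsilon}\rfloor,\quad
T=N^{2+40\epsilon},\quad \ell=N^{1/2+80\epsilon},\quad\Lambda=N^{0.26}.
\]
Positive constants $c,C$ are independent of $N$. An event holds {\it with
overwhelming probability} (w.o.p.) if its complement has probability smaller
than every power of $N$. We write $\osc$ for maximum minus minimum. A state is
{\it good} if
\begin{itemize}
\item[(G1)] $\max_i|x_i|\le N^{1/2+\epsilon}$,
\item[(G2)] $|h(s)-h(s')|\le N^{1/4+\epsilon}$ whenever $|s-s'|\le\sqrt N$,
\item[(G3)] $\osc\phi\le N^{1/2+2\epsilon}$.
\end{itemize}
In a good state $h$ varies by $O(\Lambda)$ over distances $O(\ell)$. Let $\tau$
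be the first time at which the state is not good. Put
\be
\lambda=\tfrac32E\,(x_{N-k}-x_{k+1}),\qquad w=\frac{2\lambda}{9N}.
\ee

Fix modified charges $c_i\in[0,3]$ with $|c_{i+1}-c_i|\le C/k$ as follows. They
vanish on the $k$ reptons nearest each end. They equal $1$ outside the two
{\it end zones} of $3k$ reptons. In each zone $\sum(c_i-1)=0$. We call a Markov
dynamics {\it admissible} if its rates are either (\ref{rate}) or
$\alpha_ie^{Ec_i\delta x/2}(1+O(N^{-1.7}))$.

Let $\nu_i$ be the total jump rate of repton $i$, and let $M_i$ be the
martingale part of $s_i$. The $M_i$ are orthogonal, with brackets
$\int\nu_i\,dt$. Put
\[
P_t=e^{t\Delta},\qquad Z_i(t)=\sum_j\int_0^tP_{t-r}(i,j)\,dM_j(r).
\]
The kernel $p_t(i,j)=P_t(i,j)/\mu_j$ obeys the usual bounds for a random walk
on an interval,
\be\label{heat}
p_t(i,i)-\frac1{\sum\mu_j}\le\frac{Ce^{-ct/N^2}}{(1+t)^{1/2}},\qquad
\sum_j|p_t(i,j+1)-p_t(i,j)|^2\le\frac{Ce^{-ct/N^2}}{(1+t)^{3/2}}.
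\ee
By the spectral representation, $Z_i(t')-Z_i(t)$ and $Z_i(t)-Z_j(t)$ are final
values of martingales with bounded jumps and with brackets at most
\be\label{br}
V=C\big(|t'-t|^{1/2}+|t'-t|/N\big)\qquad\text{and}\qquad V=C|i-j|,
\ee
respectively. Bernstein's inequality gives the tail bound
$2\exp[-cy^2/(V+y)]$. In particular, w.o.p.\ all these increments with
$t,t'\le3T$ are at most $N^{\epsilon/2}(1+\sqrt V)$.

\stm{Lemma 1}{\it Start an admissible dynamics in a good state, and evaluate
$w$ in that state. There is a deterministic vector $\psi$ with
$|\psi_{i+1}-\psi_i|\le CN^{-1/2+\epsilon}$ such that w.o.p., for all
$t\le3T\wedge\tau$,
\be\label{rouse}
\phi(t)=\psi+P_t(\phi(0)-\psi)+wt+Z(t)+O(N^{1/3}).
\ee
During this time each $s_i$ changes by less than $\ell$ and each $x_i$ by
$O(\Lambda)$. For fixed weights with $|\varphi_i|\le C$ and
$|\varphi_{i+1}-\varphi_i|\le C/N$ one also has, w.o.p.,
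\be\label{act}
\int_0^t\sum_i\varphi_i\,(\nu_i-\tfrac49)\,dr=O(N^{2.6}).
\ee
All bounds are uniform in the initial state.}

\pf Stop also when some $s_i$ has moved by $\ell$. Until then the tube is
unchanged at distance more than $\ell$ from its initial ends, so (G2) gives
$x_i(t)-x_i(0)=O(\Lambda)$.

We use the harmonic coordinate which underlies the frozen-tube solutions
\cite{LK,WA}. Let $\Phi(s+1)-\Phi(s)=e^{-Eh(s+1/2)}$, with $\Phi(s^*)=s^*$ at a
fixed site in the middle of the tube. Put $\Phi_i=\Phi(s_i)-2i/3$. A move
changes $\Phi_i$ by $e^{-E(x_i+\delta x/2)}\delta s$. By (\ref{lap}) the drift
of $\Phi_i$ is
\[
e^{-Ex_i}\big[(\Delta\phi)_i+Ed_iF_i\big]+O(N^{-1.7}),\qquad
F_i=\tfrac12\sum_{\text{moves of }i}\alpha_i\,\delta x\,\delta s ,
\]
where $d_i=0$ for (\ref{rate}) and $d_i=c_i-1$ otherwise. Since $\eta_i=0$
implies $x_i=x_{i+1}$, one finds
$e^{-Ex_i}(\Delta\phi)_i=(\Delta\Phi)_i+g_i$, where the partial sums
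$G_j=\sum_{i\le j}\mu_ig_i$ are
\be\label{G}
G_j=\tfrac23+\tfrac13e^{-Ex_1}-e^{-E(x_j+x_{j+1})/2}\quad(j<N),\qquad
G_N=\tfrac13\big(e^{-Ex_1}-e^{-Ex_N}\big).
\ee

To remove $d_iF_i$ in the right end zone, put $\tilde x_i=x_i-x_N(0)$ and
$\Psi_i=\int_{s_N(0)-2\ell}^{s_i}(h(s)-x_N(0))\,ds$. Make the symmetric
definition in the left zone. Then $\Psi_i=O(\ell\Lambda)$ and
$\Psi_{i+1}-\Psi_i=O(\Lambda)$. The drift of $\Psi_i$ is
$F_i+\tilde x_i(\Delta\phi)_i+O(E\Lambda)$. For interior $i$ the middle term
telescopes:
\[
\tilde x_i(\Delta\phi)_i=(1-\eta_{i-1})\tilde x_{i-1}-(1-\eta_i)\tilde x_i .
\]
Hence $\Xi_i=\Phi_i-Ed_i\Psi_i$ has drift $\Delta\Xi+g(0)+e$, where
\[
\max_j\Big|\sum_{i\le j}\mu_ie_i\Big|\le C(E\Lambda\ell/k+N^{-0.7})\le CN^{-0.7}.
\]

Now apply Duhamel's formula to $\Xi$.
\begin{itemize}
\item Summation by parts and (\ref{heat}) bound the contribution of $e$ by
$C(N+T/N)N^{-0.7}$.
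\item By (\ref{G}), $g(0)=w'-\Delta\psi'$, with a constant
$w'=w+O(E\Lambda/N)$ and a vector $\psi'$ whose increments are
$O(N^{-1/2+\epsilon})$. This term contributes $w't+\psi'-P_t\psi'$.
\item The jumps of $\Xi_i$ are those of $s_i$ times $1+O(N^{-1/2+\epsilon})$.
The noise therefore contributes $Z+O(N^{0.01})$, w.o.p.
\item The vector $\zeta=\phi-\Xi$ has increments $O(N^{-1/2+\epsilon})$ in $i$,
and $\zeta(t)-\zeta(0)=O(N^{0.01})$.
\end{itemize}
This gives (\ref{rouse}) with $\psi=\psi'+\zeta(0)$. All displacements in
(\ref{rouse}) are $o(\ell)$, so w.o.p.\ the additional stop does not occur.

For (\ref{act}), consider $\sum_i\mu_i\varphi_i(\phi_i-\phi_1(0))^2$, which is
$O(N\ell^2)$. Summation by parts shows that its drift is
\[
\sum\varphi_i\nu_i-2\sum\varphi_i(\eta_i-\tfrac23)^2+O(\ell).
\]
We have $(\eta_i-\frac23)^2=\frac29-\frac13(\phi_{i+1}-\phi_i)$, so the drift is
$\sum\varphi_i(\nu_i-\frac49)+O(\ell)$. The martingale part has jumps $O(\ell)$
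and bracket $O(\ell^2NT)$. Integration in time gives (\ref{act}).\qed

\section{A Chain with Neutral Ends}

Let $W=E\sum_i(1-c_i)x_i$ be the change of energy caused by moving the charges.
Since $\sum(1-c_i)=0$ in each zone, (G2) gives
\be\label{W}
|W|\le CN^{-1/4+7\epsilon}
\ee
in good states. Define new rates
\be\label{new}
r^\circ=\alpha_i\,e^{Ec_i\delta x/2}\Big(1+\frac{W\lambda}{2N}\,\delta s\Big),
\qquad r^*=e^{-W}r^\circ ,
\ee
with $W$ and $\lambda$ evaluated before the move. In (\ref{new}) we truncate $W$
at $\pm N^{-1/4+8\epsilon}$ and $\lambda$ at $\pm N^{-1/2+2\epsilon}$, which has
no effect in good states. Then $r^\circ$ is admissible, and $r^*$ differs from
it by a time change with speed $1+o(1)$.

\stm{Lemma 2}{\it Start the dynamics $r$ and $r^*$ as in the Theorem, and kill
each at its exit time $\tau$. For fixed $t$, the total variation distance
between their distributions at time $tN^{5/2}$ tends to zero.}

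\pf Let $p(x)$ be the time-dependent distribution of the killed $r$-process.
For an edge $(x,x')$ between good states put
\[
f=p(x)r(x,x'),\quad f'=p(x')r(x',x),\quad j=f-f',\quad\omega=\frac{2j}{f+f'},
\]
with $\omega=0$ if $f+f'=0$. We first show that $\omega$ is close to a uniform
force along the tube. As in variational bounds on $D$ \cite{PS}, we compare it
with the gradient of a trial function. With $\bar s=N^{-1}\sum s_i$ and
$L=N/3-k$, let
\[
K=\frac u{2L}\int_{\bar s-L}^{\bar s+L}h(s)\,ds .
\]
By (G3) the interval lies inside the tube. By (G2) and (G3),
\be\label{K}
K=E\sum_ix_i+O(\Lambda),\qquad
\delta K=\frac{\lambda+O(E\Lambda)}N\,\delta s ,
\ee
where $\delta K$ is the change in one move. We claim that
\be\label{diss}
{\cal R}:=\int_0^{tN^{5/2}}\sum_{\rm edges}\frac{f+f'}2\,(\omega-\delta K)^2\,dt'
\ \le\ CN^{1/2-18\epsilon}.
\ee

Let $q=3^{N-1}p$, and let $\chi(x)\le CN$ be the killing rate. The master
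equation gives
\[
\frac d{dt}\sum_xp\log q=-\sum_{\rm edges}j\log\frac f{f'}
+E\sum_{\rm edges}j\,\delta x-\sum_x\chi p\,(1+\log q).
\]
Initially $q\le2$. There are at most $N3^{N-1}$ good states, the total killed
mass is at most $1$, and $-q\log q\le10q\log N+N^{-10}$. Therefore
\[
\int\sum j\log(f/f')\le E\int\sum j\,\delta x+C\log N .
\]
Expand the square in (\ref{diss}), and use
$\frac12(f+f')\omega^2\le j\log(f/f')$ and the first relation in (\ref{K}). With
$t_1=tN^{5/2}\wedge\tau$ this gives
\be\label{R}
{\cal R}\le\E\Big[K(0)-K(t_1)+\frac12\int_0^{t_1}\sum_{\rm moves}r\,(\delta K)^2dt'\Big]
+C\Lambda .
\ee

Cut $[0,t_1]$ into blocks of length $T$, the last one possibly shorter.
Consider a block of length $T'$, and evaluate $\lambda$ and $w$ at its
beginning. By Lemma~1, w.o.p.\ $\bar s$ increases by
$wT'+O(N^{1/2+21\epsilon})$. The tube changes only within $O(\ell)$ of its
ends, and $h$ is constant there up to $O(\Lambda)$. Hence $K$ increases by
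\[
\lambda\,\big[wT'+O(N^{1/2+21\epsilon})\big]+O(E\ell\Lambda)
=\frac{2\lambda^2T'}{9N}+O(N^{22\epsilon}).
\]
By (\ref{K}) and (\ref{act}), the block contributes $2\lambda^2T'/(9N)+o(1)$ to
the integral term in (\ref{R}). The main terms cancel. There are
$O(N^{1/2-40\epsilon})$ blocks, which proves (\ref{diss}).

Now put $\bar W=(W(x)+W(x'))/2$, and define time-dependent rates between good
states by
\be\label{hat}
\hat r(x,x')=r(x,x')\,e^{-\bar W}\Big[1+\tfrac12\big(e^{\bar W}-1\big)\,\omega(x,x')\Big].
\ee
They are positive because $|\omega|\le2$. For moves leaving the good set put
$\hat r=r$. Since $\omega$ is antisymmetric,
\[
p(x)\hat r(x,x')-p(x')\hat r(x',x)=e^{-\bar W}\big[j+(e^{\bar W}-1)j\big]=j .
\]
So $p$ also solves the master equation for $\hat r$. The killed $r$- and
$\hat r$-processes thus have exactly the same distribution at each time.

Finally, $re^{-\bar W}=e^{-W(x)}\alpha_ie^{Ec_i\delta x/2}$. By (\ref{W}) and
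(\ref{K}), between good states
\[
|\hat r/r^*-1|\le CN^{-1/4+7\epsilon}|\omega-\delta K|+CN^{-1.9}.
\]
For the exit moves, whose expected number is at most one, the ratio is
$1+o(1)$. The relative entropy of the killed $\hat r$-path measure with respect
to the killed $r^*$-path measure is at most
\[
\int\sum_{x,x'}p(x)\,r^*\,(\hat r/r^*-1)^2\,dt'
\le CN^{-1/2+14\epsilon}\,{\cal R}+CN^{-0.3}+o(1).
\]
This tends to zero by (\ref{diss}). Pinsker's inequality completes the
proof.\qed

\section{Orientation of New Tube Segments}

In this section the dynamics is $r^\circ$. We call repton $N$ the {\it head}
and repton $1$ the {\it tail}. A newly created segment is {\it hidden} until it
first forms a link of one of the reptons $k+1,\dots,N-k$. At that moment it is
{\it revealed}. Hidden signs enter the rates only through $W$.

Put $S_N=(x_{N-k}-x_{k+1})/\sqrt{2N/3}$, so that
\be\label{lw}
\lambda=3aS_N\,N^{-1/2},\qquad w=\tfrac23aS_N\,N^{-3/2}.
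\ee
Fix $\kappa>0$, on which constants may now depend. Let $\theta$ be the first
time at which $S_N\le\kappa$, or $\max_{k<i\le N-k}|x_i|\ge\sqrt N/\kappa$, or
$t=N^{5/2}/\kappa$.

\stm{Lemma 3}{\it W.o.p.\ $\tau>\theta$.}

\pf W.o.p.\ the initial state is good and has $\osc\phi\le N^{1/2+\epsilon}$.
Apply Lemma~1 at all multiples of $T$. Together with (\ref{br}) it gives,
w.o.p., for $t\le t'\le\theta\wedge\tau$,
\be\label{ball}
s_i(t')-s_i(t)\ge cN^{-3/2}(t'-t)-CN^{1/2+2\epsilon}.
\ee
The last term is much smaller than $k$, while $N^{-3/2}T$ is much larger. With
(G3) this has four consequences.
\begin{itemize}
\item A segment created by the tail is never revealed.
\item A revealed segment is never erased by the head.
\item Each new segment is erased or revealed within time $T$.
\item Any $\sqrt N$ consecutive segments of the tube that were created by the
head were created within time $T$ of each other.
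\end{itemize}

Let $t\le\theta\wedge\tau$. Use (\ref{rouse}) from a starting time between
$t-2T$ and $t-T$, or from time $0$ if $t<T$. This gives
$\osc\phi(t)\le CN^{1/2+\epsilon}$, so (G3) holds.

For (G2), split a stretch of at most $\sqrt N$ segments into those created by
the tail, those present initially, those revealed, and those hidden at the
head. The signs in the initial part sum to at most $N^{1/4+\epsilon}/5$ in
modulus, w.o.p. Each other part was created in a time window $[nT,(n+3)T]$. It
was either revealed consecutively during this window or is hidden at some time
in it.

Suppose that the factor $1+W\lambda\,\delta s/2N$ is omitted from
(\ref{new}) during the window. Then the sign of a new segment need not be drawn
until it is revealed. The signs revealed in succession are therefore
independent and symmetric, and so are the signs hidden at any given jump time.
Hoeffding's inequality and a union bound give the bound $N^{1/4+\epsilon}/5$ for
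all such parts, w.o.p. Restoring the factor multiplies the path measure by a
density with second moment at most $\exp(CNT\,N^{-3.4})\le2$. The bound thus
still holds w.o.p., which proves (G2).

Condition (G1) follows from (G2) and the definition of $\theta$. So the state at
time $\theta\wedge\tau$ is good.\qed

The positions $x_i$ change by $O(\Lambda)$ in time $3T$. Applying the lemma with
$\kappa/2$, we see that if $\theta>0$ its conclusion and (\ref{ball}) persist
w.o.p.\ until time $\theta+3T$.

Let $\sigma_1,\sigma_2,\dots$ be the signs of the new segments in the order in
which they are revealed, at times $\tau_1<\tau_2<\dots$. Let ${\cal O}_j$ be
generated by the initial state, the trajectory of $(s_i)$ up to $\tau_j$, and
$\sigma_1,\dots,\sigma_{j-1}$. The event $\tau_j\le\theta$ belongs to
${\cal O}_j$. Put $\bar\sigma_j=\E[\sigma_j|{\cal O}_j]$. The next lemma says
that the mean orientation is proportional to the field times the mean
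retraction of the head. It is an exact form of the mechanism proposed in
\cite{DSV,SDV}.

\stm{Lemma 4}{\it In probability, uniformly in $t\le\theta$,}
\be\label{bias}
\sum_{\tau_j\le t}\bar\sigma_j=\frac{2u}{3N^2}\int_0^taS_N\,m(aS_N)\,dr+o(\sqrt N).
\ee

\pf {\it Step 1: Bayes' formula.} Let $M=\sum_iM_i$. Let $n_j(r)\le k$ be the
number of reptons on the head side of segment $j$ while it is hidden. Condition
on the whole history up to $\tau_j$ except $\sigma_j$. The path density depends
on $\sigma_j$ only through the term $E\sigma_jn_j$ in $W$. Expanding the
logarithm of (\ref{new}), half the log-likelihood ratio of $\sigma_j=1$ to
$\sigma_j=-1$ is, w.o.p., $\beta_j+O(N^{-0.7})$, where
\be
\beta_j=\frac E{2N}\int n_j(r-)\,\lambda(r-)\,dM(r).
\ee
The integral runs from the creation of the segment to $\tau_j$. Indeed, there
are $O(NT)$ jumps in this period, and each contributes an error
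$O(Ek\cdot N^{-1/4+8\epsilon}\lambda^2/N^2)$.

The same estimate allows us to drop $W$ from the compensator in $M$, after
which $\beta_j$ is ${\cal O}_j$-measurable. By Bernstein's inequality, applied
from every creation time, $\beta_j$ and all its partial integrals are
$O(N^{-0.49})$ w.o.p. The conditional mean of a sign is the hyperbolic tangent
of half its log-likelihood ratio. Hence $\bar\sigma_j=\beta_j+O(N^{-0.7})$
w.o.p. There are $O(N)$ terms, so it suffices to treat $\sum\beta_j$.

{\it Step 2: passage to the erased segments.} For each segment hidden at the
head at time $r$, count the reptons on its head side. Let ${\cal N}(r)\le k^2$
be the sum of these counts. Let ${\cal D}(r)$ be the part of the sum that comes
from segments which the head will later erase. Then, for $t\ge T$,
\[
\sum_{\tau_j\le t}\beta_j=\frac E{2N}\int_T^t\lambda\,({\cal N}-{\cal D})(r-)\,dM(r)
+O(\ell N^{-0.49}).
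\]
The error accounts for the $O(\ell)$ segments whose integrals are cut by the
limits, and it also bounds the sum for $t<T$. The term with ${\cal N}$ is a
martingale of size $O(N^{0.26})$. It remains to sum the pathwise integrals
\[
I_t=-\frac E{2N}\int_t^{t+N^2}\lambda\,{\cal D}(r-)\,dM(r),\qquad
t=T,\,T+N^2,\,T+2N^2,\dots,
\]
whose integrands depend on the future.

Condition on the history up to time $t-T<\theta$, and put $S=S_N(t-T)$. By
Markov's inequality, the events that hold w.o.p.\ also do so conditionally,
outside a negligible set of histories. For $0\le r\le T/N^2$ define
\[
Y_r=\frac{s_N(t+rN^2)-s_N(t)}{\sqrt N},\quad
\hat M_r=\frac{M(t+rN^2)-M(t)}{N^{3/2}},\quad
Q_r=Y_r-\min_{r'\ge r}Y_{r'} .
\]
Let $\rho_z$ be the last time at which $Y\le z$, or $0$ if there is none. A
segment whose lower endpoint is at level $z$ at time $r$ will be erased by the
head precisely when $r<\rho_z$. By (\ref{ball}) and (\ref{rouse}), only levels
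$z=O(N^{2\epsilon})$ contribute to $I_t$.

By (\ref{rouse}) and (\ref{br}), $\phi_N-\phi_{N-n}=O(N^{1/3})$ for $n\le k$.
The number of reptons beyond level $z$ is therefore
$\frac32\sqrt N\,(Y_r-z)_++O(N^{1/3})$. For each fixed level this error is
adapted, and so is the error made by freezing $\lambda$. Bernstein's maximal
inequality controls their integrals up to any time, including $\rho_z$. Thus,
w.o.p.,
\be\label{I}
I_t=-\tfrac94\,uaS\;{\cal I}+O(N^{-0.1}),\qquad
{\cal I}=\int dz\int_0^{1\wedge\rho_z}(Y_{r-}-z)_+\,d\hat M_r .
\ee
Here $\int dz$ means $N^{-1/2}$ times the sum over the lattice of levels.

{\it Step 3: the Gaussian limit.} By (\ref{rouse}),
\[
Y_r=\tfrac23aSr+N^{-1/2}\big[Z_N(t+rN^2)-Z_N(t)\big]+O(N^{-1/6}),
\]
with $Z$ started at time $t-T$. The tail bounds following (\ref{br}) and
chaining show that $Y$ is tight, with continuous limits. They also show that
$Q_0$ and $\sup_{r\le1}|Y_r|$ have bounded moments of all orders, and that the
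time at which $Y$ attains its minimum is tight.

For fixed $n\ge1$, the $n$th eigenvalue of $-\Delta$ is asymptotic to
$\pi^2n^2/N^2$. Its normalized eigenvector is asymptotic to
$\pm\sqrt{2/N}\cos(\pi ni/N)$. By (\ref{act}) and the martingale central limit
theorem, the rescaled projections of $(M_i)$ on the constant vector and on these
eigenvectors converge to independent Brownian motions $\frac23B_n$. By
(\ref{heat}), the high modes and the remote past contribute arbitrarily little
variance to $N^{-1/2}Z_N$. Hence, uniformly in the conditioning,
\be\label{clt}
(Y_r,\hat M_r)\ \longrightarrow\ \tfrac23\,\big(aSr+R(r)-R(0),\ B_0(r)\big)
\ee
in distribution, jointly with $Q$.

{\it Step 4: the mean of ${\cal I}$.} Take a grid of mesh $\varrho$ in $[0,1]$.
In ${\cal I}$, replace $Y$ by its value at the preceding grid point, and round
$\rho_z$ up to the grid. Performing the $z$-sum gives, up to $o(1)$,
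\be\label{riem}
\sum_{0\le n<1/\varrho}\tfrac12Q_{n\varrho}^2\,
\big(\hat M_{(n+1)\varrho}-\hat M_{n\varrho}\big).
\ee
At level $z$, the error of the first replacement is at most the supremum of an
adapted stochastic integral. The error of the second is at most
$\sup_{r\le1}(Y_r-z)_+$ times the largest oscillation of $\hat M$ in a grid
interval. By Doob's inequality and (\ref{br}), both have $L^2$ norm at most
$C(1+|z|)(\varrho^{1/4}+o(1))$. Level $z$ contributes only if
$-Q_0\le z\le\sup_{r\le1}Y_r$, which has probability at most $C(1+|z|)^{-6}$.
By the Cauchy-Schwarz inequality the total error is at most
$C\varrho^{1/4}+o(1)$ in $L^1$.

At fixed $\varrho$ the sum (\ref{riem}) is uniformly integrable, so its mean
converges to that of the limit (\ref{clt}). In the limit all terms have the same
mean. Let $r^*$ be a time at which $Y$ is minimal. Adding
$\varepsilon\min(r,\varrho)$ to $B_0$ changes $Q_0$ by
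$-\frac23\varepsilon\min(r^*,\varrho)$ to first order. Gaussian integration by
parts therefore gives
\[
\varrho^{-1}\,\E\big[\tfrac12Q_0^2\hat M_\varrho\big]
=-\tfrac49\,\E\big[Q_0\min(r^*/\varrho,1)\big].
\]
Since $r^*>0$ whenever $Q_0>0$, this tends to $-\frac49\E Q_0$ as
$\varrho\to0$. By the symmetry of $R$, $\E Q_0=\frac23m(aS)$. The conditional
mean of the main term in (\ref{I}) is thus $\frac23uaS\,m(aS)+o(1)$.

{\it Step 5: summation.} That main term is determined by the history up to
$t+T$. It is at most $N^{0.01}$ in modulus w.o.p., and we truncate it there.
After the conditional means are subtracted, the terms split into $O(T/N^2)$
sequences of martingale differences. There are $O(\sqrt N)$ terms altogether, so
the partial sums are $O(N^{0.3})$ in probability. Since $S_N$ changes by $o(1)$
in time $T$, this proves (\ref{bias}).\qed

We can now prove part (b) of the Theorem, using part (a), which is proved
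independently in Sec.~6. Consider the path made of the initial segments that the
head does not erase, followed by $\sigma_1,\sigma_2,\dots$. Let $H^N(\xi)$ be
its height at position $s_N(0)+2N\xi/3$, divided by $\sqrt{2N/3}$. Let $X^N(t)$
be the displacement of $s_N$ up to time $tN^{5/2}$, divided by $2N/3$.

Until $\theta$ the tube agrees with a piece of this path, except within $O(k)$
of its ends. By Lemma~3,
\[
\frac{x_i}{\sqrt{2N/3}}=H^N(X^N-1+i/N)+o(1),\qquad
S_N=H^N(X^N)-H^N(X^N-1)+o(1).
\]
With time measured in units of $N^{5/2}$, Lemma~1, (\ref{lw}) and Lemma~4 give
\begin{align*}
X^N(t)&=\int_0^taS_N\,dr+o(1),\\
H^N(X^N(t))&=H^N(0)+B^N(X^N(t))+\int_0^tb(S_N)\,aS_N\,dr+o(1).
\end{align*}
Here $B^N$ is the rescaled martingale $\sum(\sigma_j-\bar\sigma_j)$, continued
after $\theta$ by independent signs. Its conditional variances
$1-\bar\sigma_j^2$ tend to $1$. So $B^N$ converges to a Brownian motion
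independent of the initial profile. By Donsker's theorem the initial profile
converges to $H|_{[-1,0]}$.

Before $\theta$, $S_N$ stays in a compact subset of $(0,\infty)$. On this set $b$
is Lipschitz, because $m$ is convex. Changing variables from $t$ to $\xi$ and
using Gronwall's inequality, we obtain convergence to the solution of
(\ref{sde}), uniformly until $\theta$. By (a), the probability that the limit
approaches one of the thresholds defining $\theta$ before a given time tends to
zero with $\kappa$.

Hence the $r^\circ$-process converges uniformly on bounded time intervals, and
it stays good with probability tending to one. The same holds for its time
change $r^*$. Lemma~2 transfers both the survival probability and the
distribution at time $tN^{5/2}$ to the original chain. This proves (b).

\section{Drift Velocity and Band Collapse}

We begin with the properties of the decreasing function $m$:
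\be\label{m}
\frac1{2c}\le m(c)\le\frac1{2c}+C,\qquad
m(c)\sim(4/\pi)^{1/3}{\cal M}\,c^{-1/3}\quad(c\to\infty).
\ee
The variance of $R(t)-R(0)$ is $\int_0^t\sum_{n\in\mathbb Z}e^{-\pi^2n^2r}dr$.
By Poisson summation and comparison with an integral, it lies between
$\max(t,2\sqrt{t/\pi})$ and $t+2\sqrt{t/\pi}$. The Sudakov-Fernique inequality
\cite{Vit} states that, of two Gaussian processes with equal means, the one with
larger increment variances has the larger expected supremum. Since
$\E\sup(B_0(t)-ct)=1/(2c)$, this gives the lower bound. With self-similarity it
also gives, for $0<\varepsilon<1$,
\[
(4/\pi)^{1/3}{\cal M}\,c^{-1/3}\le m(c)\le
(4/\pi)^{1/3}{\cal M}\,[(1-\varepsilon)c]^{-1/3}+\frac1{2\varepsilon c},
\]
which proves the asymptotic relation.

For the upper bound we may assume $c\le1$. Put $U(t)=B_0(t)-ct$ and
$d_n=\sup U-\sup_{[n,n+1]}U$. Let $o_n$ be the supremum of $R-B_0$ on
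$[n,n+1]$. The $o_n$ are identically distributed, have Gaussian tails and are
independent of $U$. We have
\[
m(c)\le\frac1{2c}+\sum_n\E(o_n-d_n)_+ .
\]
Put $y=d+\osc_{[n,n+1]}U$. The event $d_n\le d$ forces both
$\sup_{t\le n}U(t)-U(n)\le y$ and $\sup_{t\ge n+1}U(t)-U(n+1)\le y$. Given $y$,
these two events are independent. The probabilities of the first sum over $n$
to at most $1+y/c$, because $y/c$ is the mean passage time to $y$ with drift
$c$. The second has probability $1-e^{-2cy}\le2cy$. Thus
$\sum_n{\mathbb P}(d_n\le d)\le C(1+d)^2$, and the upper bound follows. In
particular,
\be\label{b}
1/S\le b(S)\le1/S+Ca .
\ee

\stm{Proof of (a)} The solution exists and is unique until $S$ vanishes.
Suppose that the law of the increments of $H$ on $[-1,0]$ is absolutely
continuous with respect to Wiener measure. Then the joint law of $S(0)$ and the
increments on $[-1,-\frac12]$ is absolutely continuous with respect to a law
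under which they are independent and the increments are Brownian. Under that
law, $S$ is on $[0,\frac12]$ a diffusion with generator
$\partial_S^2+b(S)\partial_S$. By (\ref{b}) its scale density is comparable to
$1/S$ near zero, so it does not reach zero.

The drift in (\ref{sde}) is therefore almost surely square integrable on
$[0,\frac12]$. By Girsanov's theorem the law of $H$ on $[-1,\frac12]$ is again
absolutely continuous. Iteration shows that $S$ never vanishes.

The increments of $H$ on the window $[\xi-1,\xi]$ form a Markov process. As
state space take the windows from which $S$ almost surely never vanishes. Since
$b>0$,
\be\label{mono}
H(\xi')-H(\xi)\ge B(\xi')-B(\xi)\qquad(\xi'\ge\xi\ge0).
\ee
Consider the event
\[
\osc_{[0,1]}B\le1,\qquad\osc_{[1,3/2]}B\le4,\qquad B(\tfrac32)-B(1)\ge3 ,
\]
which has a fixed positive probability. On it, $H\le H(\frac32)-2$ on $[0,1]$
and $H\le H(\frac32)+4$ on $[1,\frac32]$, whatever the initial window.

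Let ${\cal A}$ be the set of continuous paths $f$ on $[0,1]$ with $f(0)=0$ and
$f(z)\ge12z-1$. If the window on $[\frac32,\frac52]$ lies in ${\cal A}$, then
$S\ge1$ on that interval, and the drift is at most $b(1)$. By Girsanov's theorem
and the Cauchy-Schwarz inequality, this window falls in a set
$A\subset{\cal A}$ with probability at least $c\,{\mathbb W}(A)^2$, where
${\mathbb W}$ is Wiener measure.

Any set or its complement contains half of the ${\mathbb W}$-measure of
${\cal A}$. So the transition probabilities over length $\frac52$ from any two
windows differ by at most $1-c$ in total variation. By Dobrushin's criterion the
process is uniformly ergodic, and the ergodic theorem holds from every initial
window.

It remains to check integrability. Let $S_*$ be the solution of $b(S_*)=S_*$,
and put $o=\osc_{[\xi-2,\xi]}B$ for $\xi\ge2$. By (\ref{mono}),
$H\le H(\xi-1)+o$ on $[\xi-2,\xi-1]$. On $[\xi-1,\xi]$ the drift is therefore at
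most $S_*$ whenever $H$ exceeds $H(\xi-1)+o+S_*$. Together with (\ref{b}) and
the identity
\be\label{id}
S(\xi)=\int_{\xi-1}^\xi b(S)\,d\xi'+B(\xi)-B(\xi-1),
\ee
this gives
\be\label{up}
S(\xi)\le2S_*+2o,\qquad\int_{\xi-1}^\xi S^{-1}d\xi'\le2S_*+3o .
\ee
Both averages are thus finite, and they equal the stationary expectations.\qed

\stm{Proof of (c)} By (b), the displacement of the centre of mass, divided by
$\sqrt{2N/3}$, converges in distribution to
\[
\int_{X(t)-1}^{X(t)}H\,d\xi-\int_{-1}^0H\,d\xi=\int_0^{X(t)}S\,d\xi ,
\]
up to a term that comes from the initial position and is tight uniformly in
$t$. Moreover $at=\int_0^{X(t)}S^{-1}d\xi$. By (a), $N^2v_N(t)$ therefore tends
to $a\sqrt{2/3}\,\langle S\rangle/\langle S^{-1}\rangle$, and
$a\sqrt{2/3}=u/3$.\qed

\stm{Proof of (d)} By (\ref{id}), $\langle S\rangle=\langle b(S)\rangle$. So
(\ref{b}) gives
\[
\langle S^{-1}\rangle\le\langle S\rangle\le\langle S^{-1}\rangle+Ca .
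\]
Since $\langle S\rangle\langle S^{-1}\rangle\ge1$, this proves $J\ge u/3$ and
$J=u/3+O(u^2)$.

As $a\to\infty$, (\ref{m}) gives
\be\label{star}
S_*^2\sim\frac2{\sqrt\pi}\,(2{\cal M})^{3/2}a,\qquad
\frac{b(S_*z)}{S_*}\to z^{-1/3},
\ee
the second relation locally uniformly in $z>0$. Start the process in its
stationary state and fix $n$. Suppose that
$\osc_{[0,n+3]}B\le\sqrt{S_*}$. By (\ref{up}), $S/S_*\le3$ on $[2,n+3]$ for large
$a$. As $b$ is decreasing, (\ref{id}) then gives $S/S_*\ge3^{-1/3}-o(1)$ on
$[3,n+3]$. A second application gives $S/S_*\le3^{1/9}+o(1)$ on $[4,n+3]$, and
so on. On $[n+2,n+3]$ we obtain $S/S_*=1+O(3^{-n})+o(1)$.

The excluded event has probability at most $Ce^{-cS_*}$. By (\ref{up}) and the
Cauchy-Schwarz inequality, its contribution to $\langle S\rangle/S_*$ and to
$S_*\langle S^{-1}\rangle$ tends to zero. Letting $a\to\infty$ and then
$n\to\infty$ yields $\langle S\rangle\sim S_*$ and
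$\langle S^{-1}\rangle\sim1/S_*$. Hence $J\sim uS_*^2/3$, and (\ref{star}) gives
(\ref{collapse}).\qed

The weak-field slope $1/3$ has been obtained here without using the value of
$D$, and it agrees with \cite{PS}. The plateau $v\propto E^2$ comes from the
exponent $-1/3$ in (\ref{m}), that is, from the $t^{1/4}$ motion of the chain
end at short times. To exchange the limits in (c) one would have to control the
rare events in which $S$ comes close to zero and head and tail swap roles. They
do not occur in the limit on the scale $N^{5/2}$, and their analysis remains
open.

\end{document}
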